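\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LR}[1]{{\langle {#1} \rangle}}
\newcommand{\e}{\varepsilon}
\newcommand{\ha}{\widehat}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\mathsf M}

\title[The Klein-Gordon-Zakharov system in 2D]
{The sharp range of well-posedness for\\ the Klein-Gordon-Zakharov system in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Klein-Gordon-Zakharov system in the plane, with any sound speed $c\neq1$ and data in $H^{s+1}\times H^s\times H^l\times H^{l-1}$. We prove that it is locally well-posed with an analytic flow if and only if $s>-3/4$, $l\geq-3/4$, $|s-l|\leq1$ and $l\leq2s+3/4$. In particular, the endpoint $-3/4$ is attained for the density. For the Klein-Gordon component it is not: a cubic interaction causes norm inflation for all $s\leq-3/4$. The proofs use the nonlinear Loomis-Whitney inequality and Fourier restriction norms adapted to both characteristic cones.
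\end{abstract}
\maketitle

\section{Introduction}
Let $c>0$, $c\neq1$. The subject of this paper is the Klein-Gordon-Zakharov system
\begin{equation}\label{KGZ}
\begin{cases}
(\partial_t^2-\Delta+1)u=-nu, & (t,x)\in[-T,T]\times\R^2,\\
(\partial_t^2-c^2\Delta)n=\Delta (u^2), & (t,x)\in[-T,T]\times\R^2,\\
(u,\partial_tu,n,\partial_tn)|_{t=0}=(u_0,u_1,n_0,n_1)
\end{cases}
\end{equation}
for real valued $u$ and $n$, with data in
\[
\cH^{s,l}:=H^{s+1}(\R^2)\times H^s(\R^2)\times H^l(\R^2)\times H^{l-1}(\R^2).
\]
For $c<1$ it models Langmuir waves coupled to ion sound waves. We recall the low regularity results for $c<1$ and $s=l$. In 3D, Ozawa, Tsutaya and Tsutsumi \cite{OTT} used the difference of the two speeds to solve the system in the energy space, and Pecher \cite{Pe} reached $s>-1/2$. Dimensions four and higher were treated by Kato \cite{Ka} and by Kato and Kinoshita \cite{KK}. In 2D, Tsugawa obtained $s\geq-1/2$ (see the account in \cite{K}). Kinoshita \cite{K} then proved local well-posedness for $-3/4<s<0$, and showed that the flow is not $C^2$ for $s<-3/4$. To our knowledge this is the best result in 2D. It leaves open the endpoint $-3/4$, the existence of a continuous flow below it, and the case $s\neq l$.

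We find the exact range of exponents, including its boundary. It is
\[
\cR:=\Bigl\{(s,l)\in\R^2\ \Big|\ s>-\frac34,\quad l\geq-\frac34,\quad |s-l|\leq1,\quad l\leq2s+\frac34\Bigr\}.
\]

\begin{thm}\label{mth}
Let $c>0$, $c\neq1$ and $(s,l)\in\cR$. Then \eqref{KGZ} is locally well-posed in $\cH^{s,l}$. More precisely, for each $R>0$ there is $T\in(0,1]$, with $T=1$ for small $R$, such that every datum of norm less than $R$ has a solution with $(u,\partial_tu,n,\partial_tn)\in C([-T,T];\cH^{s,l})$. The data-to-solution map is real analytic, and data in $H^\infty$ give solutions in $H^\infty$ on $[-T,T]$.
\end{thm}

\begin{rem}\label{rem-uni}
(1) The theorem covers densities $n_0\in H^{-3/4}$ whenever $-3/4<s\leq1/4$. In general such data lie in none of the spaces of \cite{K}.

(2) The solution is the only solution of the integral equations which is the restriction to $[-T,T]$ of an element of $\bigcup_{\delta>0}X_1^{1/4+\delta,1/2}\times X_c^{-3/4,1/2}$. These spaces are defined next.
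\end{rem}

Write $\zeta=(\tau,\xi)$ and $\lambda_a(\zeta):=\LR{|\tau|-a|\xi|}$ for $a\in\{1,c\}$. For dyadic $N,L\geq1$, let $P_N$ and $Q^a_L$ be the sharp Fourier projections to $\{N\leq\LR{\xi}<2N\}$ and $\{L\leq\lambda_a<2L\}$. Following Bejenaru, Herr, Holmer and Tataru \cite{BHHT}, we sum the modulations in $\ell^1$:
\[
\|f\|_{a,b}:=\sum_LL^b\|Q_L^af\|_{L^2_{t,x}},\qquad
\|f\|_{X_a^{r,b}}:=\Bigl(\sum_NN^{2r}\|P_Nf\|_{a,b}^2\Bigr)^{1/2}.
\]
Fix a real $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[-1,1]$, and put $\psi_T(t)=\psi(t/T)$. Both our positive and our negative results rest on the following estimates.

\begin{thm}\label{key}
Let $0<T\leq1$ and $\Gamma:=N_0^{-1/8}\max(N_0,N_1,N_2)^{-3/8}\min(N_1,N_2)^{3/4}$. If $n=P_{N_0}n$, $u=P_{N_1}u$ and $v=P_{N_2}v$, then
\begin{align}
\|P_{N_2}(\psi_T^2nu)\|_{1,-1/2}&\lesssim T^{1/24}\,\Gamma\,\|n\|_{c,1/2}\|u\|_{1,1/2},\label{key1}\\
\|P_{N_0}(\psi_T^2uv)\|_{c,-1/2}&\lesssim T^{1/24}\,\Gamma\,\|u\|_{1,1/2}\|v\|_{1,1/2}.\label{key2}
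\end{align}
\end{thm}

For the resonant interactions we follow the strategy of \cite{BHHT} and \cite{K}, which combines an angular decomposition with the nonlinear Loomis-Whitney inequality of \cite{BCW}, \cite{BHT}. Theorem \ref{key} gives Theorem \ref{mth} for $|s-l|<1/2$. Farther from the diagonal, the smoother unknown has a significant part near the cone of the rougher one. We handle this by measuring modulation from the union of the two cones. For the Zakharov system, similar difficulties were overcome with adapted spaces by Candy, Herr and Nakanishi \cite{CHN} and Sanwal \cite{Sa}, and with normal forms by Chen and Wu \cite{CW}.

Our last theorem shows that no point can be added to $\cR$.

\begin{thm}\label{neg}
Let $c>0$, $c\neq1$.

\textnormal{(i)} Let $s\leq-3/4$. For every $\delta>0$ there are $u_0,u_1\in C_c^\infty(\R^2)$ and $t\in(0,\delta)$ such that the smooth solution with data $(u_0,u_1,0,0)$ exists on $[0,1]$ and
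\[
\|(u_0,u_1)\|_{H^{s+1}\times H^s}<\delta,\qquad \|(u,\partial_tu)(t)\|_{H^{s+1}\times H^s}>\delta^{-1}.
\]
Thus the flow is discontinuous at the origin of $\cH^{s,l}$ for every $l\in\R$.

\textnormal{(ii)} Let $(s,l)\notin\cR$, $0<T\leq1$ and $\delta>0$. Consider the $H^\infty$ data of $\cH^{s,l}$ norm less than $\delta$ whose $H^\infty$ solution exists on $[0,T]$. On this set the data-to-solution map is not uniformly continuous from $\cH^{s,l}$ to $C([0,T];\cH^{s,l})$.
\end{thm}

In particular, on the diagonal $s=l$ there is a continuous flow if and only if $s>-3/4$. When $s>-3/4$ and $l<\max(-3/4,s-1)$, we do not exclude a flow which is merely continuous.

The idea behind (i) is as follows. A wave packet $u$ moving along a light ray carries the density $n\approx u^2/(1-c^2)$. It therefore behaves like a solution of a cubic wave equation, for which $H^{1/4}(\R^2)$ is the Lorentz critical space; see \cite{LS}, \cite{FO}. At low frequencies $u^3$ looks like a point source moving at unit speed, and the field of such a source misses $H^{1/4}$ by a logarithm. This is a high-to-low cascade in the sense of Bejenaru and Tao \cite{BT}; see also \cite{Kis}.

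Section 2 collects linear, bilinear and trilinear tools. Theorem \ref{key} is proved in Section 3. Sections 4 and 5 prove Theorem \ref{mth} for $|s-l|<1/2$ and $|s-l|\geq1/2$, respectively. Section 6 contains the proof of Theorem \ref{neg}.

\section{Preliminaries}
Implicit constants may depend on $c$, $s$ and $l$. The letters $K,L,M,N$ denote dyadic numbers $\geq1$, and $\|\cdot\|_2$ is the $L^2$ norm. We write $\xi=(k,\eta)$, $\omega_1=\LR{\nabla}$ and $\omega_c=c|\nabla|$. Put
\[
\beta:=\frac{15}{32},\qquad \rho:=\min(\lambda_1,\lambda_c),\qquad
\cI_aF(t):=\psi(t)\int_0^t\sin((t-t')\omega_a)F(t')\,dt'.
\]
Let $\cC^r:=C_b(\R;H^r)\cap C_b^1(\R;H^{r-1})$, and define four more spaces by
\begin{align*}
\|f\|_{\cX_a^r}&:=\|f\|_{X_a^{r,1/2}}+\|\partial_tf\|_{X_a^{r-1,1/2}},&
\|f\|_{\cW_a^r}&:=\|\LR{\xi}^r\lambda_a\ha f\|_2,\\
\|F\|_{\cN_a^r}&:=\|\LR{\xi}^r\rho^\beta\lambda_a^{-1}\ha F\|_2+\|\LR{\xi}^r\lambda_a^{-1}\ha F\|_{L^2_\xi L^1_\tau},&
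\|f\|_{Z^r}&:=\|\LR{\xi}^{r-1}\LR{\zeta}\rho^\beta\ha f\|_2.
\end{align*}
The spaces $\cW$, $\cN$ and $Z$ are needed only for $|s-l|\geq1/2$. By the Cauchy-Schwarz inequality, $\|f\|_{L^\infty_tL^2_x}\lesssim\|\ha f\|_{L^2_\xi L^1_\tau}\lesssim\|f\|_{a,1/2}$. Hence
\[
\cX_a^r\subset Z^r\cap\cC^r,\qquad \cW_a^r\subset X_a^{r,1/2},\qquad L^2_tH^r\subset X_a^{r,-1/2}\subset\cN_a^r.
\]

\begin{lem}\label{cutoff}
For $0<T\leq1$ and $0<b\leq1/2$,
\begin{align}
\|\psi_Tf\|_{a,b}&\lesssim T^{1/2-b}\|f\|_{a,1/2},\label{cut1}\\
\|\psi_Tf\|_{a,11/24}&\lesssim T^{1/100}\|\lambda_a^\beta\ha f\|_2.\label{cut2}
\end{align}
The same holds for any other function in $C_c^\infty(\R)$ in place of $\psi$.
\end{lem}
\begin{proof}
Split $f$ by the sign of $\tau$ and conjugate by $e^{\pm ita|\nabla|}$. The norms become those of $B^b_{2,1}(\R;L^2)$ and $H^\beta(\R;L^2)$. The functions $\psi_T$ are bounded in $B^{1/2}_{2,1}\subset L^\infty$. The description of this norm by differences therefore gives \eqref{cut1} for $b=1/2$. Interpolation with $\|\psi_Tf\|_2\lesssim T^{1/2}\|f\|_{L^\infty_tL^2_x}$ gives the other values of $b$. For \eqref{cut2}, use $\|\psi_Tg\|_{H^b}\lesssim T^{\beta-b}\|g\|_{H^\beta}$, valid for $0\leq b\leq\beta<1/2$ \cite[Lemma 2.11]{Tao}, with $b=\beta-1/100>11/24$.
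\end{proof}

\begin{lem}\label{duhamel}
If $(\partial_t^2+\omega_a^2)f=0$, then $\|\psi f\|_{\cX_a^r\cap\cW_a^r}\lesssim\|(f,\partial_tf)(0)\|_{H^r\times H^{r-1}}$. The operator $\cI_a$ is bounded as a map
\[
X_a^{r,-1/2}\to\cX_a^r,\qquad L^2_tH^r\to\cW_a^r,\qquad \cN_a^r\to Z^r\cap\cC^r.
\]
\end{lem}
\begin{proof}
We may take $r=0$ and localize to one dyadic frequency. Put $\mu=\tau\mp\omega_a(\xi)$. Since $\lambda_a\lesssim\LR{\mu}$,
\begin{equation}\label{H1}
\|e^{\pm it\omega_a}g\|_{\cW_a^0}\lesssim\|g\|_{H^1(\R;L^2)}.
\end{equation}
This gives the first claim; for $|\xi|\lesssim1$ one uses instead that the propagators are smooth in $t$. It also gives the mapping property into $\cW_a^0$.

Now consider $\psi\int_0^te^{\pm i(t-t')\omega_a}F\,dt'$. The part of $F$ with $|\mu|\leq1$ is controlled in $L^2$ by both remaining source norms, so \eqref{H1} applies to it. The other part contributes
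\[
\psi G-\psi e^{\pm it\omega_a}G(0),\qquad \ha G=(i\mu)^{-1}\chi_{\{|\mu|>1\}}\ha F,\qquad |\ha G|\lesssim\lambda_a^{-1}|\ha F|.
\]
We have $\|G\|_{a,1/2}\lesssim\|F\|_{a,-1/2}$ and $\|\rho^\beta\ha G\|_2+\|\ha G\|_{L^2_\xi L^1_\tau}\lesssim\|F\|_{\cN_a^0}$. In either case $G\in C_b(\R;L^2)$, and \eqref{H1} bounds the term with $G(0)$. Multiplication by $\psi$ is harmless, by \eqref{cut1} and $\rho(\tau+\tau',\xi)\lesssim\LR{\tau'}\rho(\tau,\xi)$. Finally, $\LR{\nabla}^{-1}\partial_t\cI_aF$ is a sum of terms of the same form, with $\psi$ or $\psi'$ and a bounded multiplier in $\xi$.
\end{proof}

We turn to bilinear estimates. The next lemma is the standard transversality argument, as used in \cite[Proposition 2.2]{K}.

\begin{lem}\label{trans}
Let $A,A'\subset\R^2$ be convex, and let $A$ lie in a strip of width $w$ parallel to a unit vector $e$. Suppose that $e\cdot(\sigma\xi/|\xi|-\sigma'\xi'/|\xi'|)\gtrsim1$ for all nonzero $\xi\in A$, $\xi'\in A'$. If $g$ and $g'$ are supported in $\{\xi\in A,\ |\tau-\sigma|\xi||\lesssim L\}$ and $\{\xi\in A',\ |\tau-\sigma'|\xi||\lesssim L'\}$, then
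\[
\|g*g'\|_2\lesssim(wLL')^{1/2}\|g\|_2\|g'\|_2.
\]
\end{lem}
\begin{proof}
By the Cauchy-Schwarz inequality, it suffices to bound the measure of $\operatorname{supp}g\cap(\zeta_*-\operatorname{supp}g')$ by $CwLL'$ for each $\zeta_*$. For fixed $\xi$, the variable $\tau$ ranges over a set of length $O(\min(L,L'))$. Moreover $\sigma|\xi|+\sigma'|\xi_*-\xi|=\tau_*+O(\max(L,L'))$, and the left side has derivative $\gtrsim1$ in the direction $e$ on the convex set $A\cap(\xi_*-A')$.
\end{proof}

\begin{prop}\label{bilinear}
Let $a,a'\in\{1,c\}$, $f=P_NQ_L^af$, $g=P_{N'}Q_{L'}^{a'}g$ and $K=\min(M,N,N')$. Then
\begin{equation}\label{B1}
\|P_M(fg)\|_2\lesssim K^{1/2}\min(N,N')^{1/4}(LL')^{3/8}\|f\|_2\|g\|_2.
\end{equation}
If $a\neq a'$ and $0\leq\gamma\leq1/4$, then also
\begin{equation}\label{B2}
\|P_M(fg)\|_2\lesssim K^{1/2+2\gamma}(LL')^{1/2-\gamma}\|f\|_2\|g\|_2.
\end{equation}
\end{prop}
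\begin{proof}
By orthogonality we may assume that one of the two spatial Fourier supports lies in a square of side $O(K)$. The volume of that support gives the constant $K(LL')^{1/4}$, which is \eqref{B2} for $\gamma=1/4$. For $\gamma=0$, split both functions by the sign of $\tau$, and cut the one with the larger speed into $O(1)$ narrow sectors. Lemma \ref{trans} applies with $e$ parallel to the axis of the sector and $w\sim K$. The other values of $\gamma$ follow by taking geometric means, and $\gamma=1/8$ gives \eqref{B1} for $a\neq a'$. For $a=a'$ we rescale time and use Selberg's estimate \cite[Theorem 2.1, with $L_0\to\infty$]{Se}. It is \eqref{B1} with the smaller factor $\min(L,L')^{1/2}\max(L,L')^{1/4}$ in place of $(LL')^{3/8}$.
\end{proof}

For nonnegative functions on $\R^3$, let
\[
\Lambda(g_0,g_1,g_2):=\iint g_0(-\zeta_1-\zeta_2)g_1(\zeta_1)g_2(\zeta_2)\,d\zeta_1d\zeta_2.
\]
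The nonlinear Loomis-Whitney inequality \cite[Corollary 1.4]{BHT} states that $\|f*g\|_{L^2(S_0)}\leq C\|f\|_{L^2(S_1)}\|g\|_{L^2(S_2)}$ for three transversal patches of $C^{1,1}$ level surfaces in $\R^3$. Each defining function should be given on a convex set containing a neighborhood of the patch of width equal to its diameter. The constant depends only on the diameters, the $C^{1,1}$ bounds and a lower bound for the determinant of the unit normals. We use it in the following form.

\begin{prop}\label{LW}
For each $A\geq1$ there is $r_0>0$ with the following property. Let $\sM$ be an invertible linear map of $\R^3$. For $j=0,1,2$ let $\mu_j>0$, $\zeta_j\in\R^3$, and let $\Phi_j(y):=\mu_j^{-1}\phi_j(\zeta_j+\sM y)$ be real $C^2$ functions with
\[
|\nabla\Phi_j(y)|+|\nabla^2\Phi_j(y)|\leq A\quad(|y|<A^{-1}),\qquad |\det(\nabla\Phi_0,\nabla\Phi_1,\nabla\Phi_2)(0)|\geq A^{-1}.
\]
Suppose that $g_j$ is supported in $\zeta_j+\sM B(0,r_0)$, and that $\phi_j$ maps its support into an interval of length $\delta_j$. Then
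\[
\Lambda(g_0,g_1,g_2)\leq C_A\Bigl(\frac{|\det\sM|}{\mu_0\mu_1\mu_2}\Bigr)^{1/2}\prod_{j=0}^2\delta_j^{1/2}\|g_j\|_2.
\]
\end{prop}
\begin{proof}
A linear change of variables reduces the claim to $\sM=\mathrm{Id}$ and $\mu_j=1$. For small $r_0$, the level surfaces of $\phi_j$ in $B(\zeta_j,r_0)$ satisfy the hypotheses of the inequality just quoted, uniformly in the levels. We integrate over the three levels by the coarea formula and use the Cauchy-Schwarz inequality in each.
\end{proof}

\section{Proof of Theorem \ref{key}}
Let $a_0,a_1,a_2\in\{1,c\}$ satisfy $a_0\neq a_1=a_2$. Theorem \ref{key} concerns $a_0=c$, but we shall also need $a_0=1$. Let $g_j\geq0$ be supported in $\{N_j\leq\LR{\xi}<2N_j,\ L_j\leq\lambda_{a_j}<2L_j\}$, with $\|g_j\|_2=1$. We write
\[
\Lambda=\Lambda(g_0,g_1,g_2),\qquad N=\max_jN_j,\qquad K=\min_jN_j,\qquad L=\max_jL_j.
\]
We may assume that the two largest $N_j$ are comparable. We begin with low modulations.

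\begin{prop}\label{low}
There is $\kappa>0$ such that, if $L\leq\kappa N_0$ and $\Lambda\neq0$, then $N_1\sim N_2\sim N$ and
\[
\Lambda\lesssim N^{3/8}N_0^{-1/8}L^{-1/8}(L_0L_1L_2)^{1/2}.
\]
\end{prop}
\begin{proof}
We use small constants $\kappa_1$, $\theta_*$, $\kappa$, chosen in this order. After splitting by the sign of $\tau$, we have $|\phi_j|\leq2L_j$ on the support of $g_j$, where $\phi_j:=\tau-\sigma_j|\xi|$ and $\sigma_j=\pm a_j$. We say that points $\zeta_j\in\operatorname{supp}g_j$ interact if $\zeta_0+\zeta_1+\zeta_2=0$. Such points satisfy
\begin{equation}\label{res}
|\Omega|\leq6\kappa N_0,\qquad \Omega:=\sigma_0|\xi_0|+\sigma_1|\xi_1|+\sigma_2|\xi_2|.
\end{equation}
Since $N_0\geq\kappa^{-1}$ and $|\Omega|\geq|a_0-a_1||\xi_0|-2a_1\min(|\xi_1|,|\xi_2|)$, we get $|\xi_0|\sim N_0$ and $|\xi_1|\sim|\xi_2|\sim N$.

Next we compute the transversality. We have $\nabla\phi_j=\sigma_j|\xi_j|^{-1}(|\xi_j|/\sigma_j,-\xi_j)$, and
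\[
\sum_j(|\xi_j|/\sigma_j,-\xi_j)=\bigl(a_1^{-2}\Omega+(a_0^{-2}-a_1^{-2})\sigma_0|\xi_0|,\,0\bigr).
\]
By \eqref{res} the first entry has size $\sim N_0$. Hence, at interacting points,
\begin{equation}\label{det}
|\det(\nabla\phi_0(\zeta_0),\nabla\phi_1(\zeta_1),\nabla\phi_2(\zeta_2))|\sim\vartheta:=N^{-2}|\det(\xi_1,\xi_2)|.
\end{equation}
The function $h(\xi):=|\xi|-|k|$ satisfies, for $|k|\sim N$, $|\eta|\lesssim N\theta$ and $\theta\leq1$,
\begin{equation}\label{h}
|h|\lesssim N\theta^2,\qquad|\partial_kh|\lesssim\theta^2,\qquad|\partial_\eta h|\lesssim\theta,\qquad|\nabla^2h|\lesssim N^{-1}.
\end{equation}
Once $\sM$ is chosen, a cell will mean the image under $\sM$ of a lattice cube of side $r_0/2$. We apply Proposition \ref{LW} to triples of cells that contain interacting points, and take these points as the centers $\zeta_j$.

\smallskip
(I) \emph{The case $N_0\leq\kappa_1N$.} Here \eqref{res} forces $\sigma_2=-\sigma_1$. If $\alpha$ is the angle between $\xi_0$ and $\xi_1$, then
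\[
\Omega=|\xi_0|(\sigma_0-\sigma_1\cos\alpha)+O(N_0^2/N).
\]
Thus $|\cos\alpha|=a_0/a_1+O(\kappa_1)$. Since $a_0\neq a_1$, interacting points satisfy $|\sin\alpha|\gtrsim1$, so $\vartheta\sim N_0/N$.

By orthogonality and rotation, we may assume that $\xi_1$ and $-\xi_2$ lie in a disc of radius $O(N_0)$ centered on the positive $k$ axis. There $\phi_j=\tau-\sigma_1k-\sigma_jh$ for $j=1,2$. Choose
\[
\mu_0=N_0,\qquad \mu_1=\mu_2=N_0^2/N,\qquad \sM y=(\mu_1y_0+\sigma_1N_0y_1,\ N_0y_1,\ N_0y_2).
\]
Then $|\det\sM|/(\mu_0\mu_1\mu_2)=N/N_0$, so the determinant condition of Proposition \ref{LW} follows from \eqref{det}. The derivative bounds for $\Phi_1,\Phi_2$ follow from \eqref{h} with $\theta=N_0/N$. Those for $\Phi_0$ follow from $\|\sM\|\lesssim N_0\sim|\xi_0|$.

Cut $g_1$ into $O(L_1/\delta_1)$ pieces, on each of which $\phi_1$ varies by at most $\delta_1:=\min(L_1,\mu_1)$. A piece $g_1'$ meets $O(1)$ cells. For this piece, each cell of $g_0$ interacts with $O(1)$ cells of $g_2$, and conversely. So the piece contributes $O((N/N_0)^{1/2}(L_0\delta_1L_2)^{1/2}\|g_1'\|_2)$. Summing over the pieces, and also using \eqref{B2} with $\gamma=0$, we obtain
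\[
\Lambda\lesssim\min(N/N_0,N_0)^{1/2}(L_0L_1L_2)^{1/2}\leq N^{3/8}N_0^{-1/4}(L_0L_1L_2)^{1/2}.
\]
This suffices because $L\leq N_0$.

\smallskip
(II) \emph{The case $N_0>\kappa_1N$.} Put $\theta_0=(L/N)^{1/2}$, so that $\theta_0\leq\theta_*$. It is enough to prove
\begin{equation}\label{caseII}
\Lambda\lesssim\theta_0^{-1/2}(L_0L_1L_2)^{1/2}.
\end{equation}
We divide the domain of integration according to the size of $\vartheta$. For $\vartheta\geq\theta_*$, take $\sM=N\,\mathrm{Id}$ and $\mu_j=N$. There are $O(1)$ cells, and the contribution is $O((L_0L_1L_2)^{1/2})$.

Now let $\theta_0\leq\theta\leq\theta_*$ and $\vartheta\leq2\theta$. Then all three $\xi_j$ lie within an angle $O(\theta)$ of one line. We cover the plane by double sectors of aperture $O(\theta)$ with bounded overlap, so that each such triple lies in one of them. By the Cauchy-Schwarz inequality it suffices to treat one double sector. After a rotation and a splitting into halves, we have $|k_j|\sim N$, $|\eta_j|\lesssim N\theta$, and each $k_j$ has a fixed sign. Then
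\[
\phi_j=\tau-\tilde\sigma_jk-\sigma_jh,\qquad\tilde\sigma_j:=\sigma_j\operatorname{sgn}k_j.
\]
The three numbers $\tilde\sigma_j$ are distinct. Indeed, $|\tilde\sigma_0|\neq|\tilde\sigma_1|=|\tilde\sigma_2|$, and $\tilde\sigma_1=\tilde\sigma_2$ would give $\Omega=(\tilde\sigma_0-\tilde\sigma_1)k_0+O(N\theta^2)$, contrary to \eqref{res}.

For the region $\vartheta\leq\theta_0$ we take $\theta=\theta_0$. We apply Lemma \ref{trans} to the two functions with the smallest modulations, with $e=(\pm1,0)$ and $w\sim N\theta_0$. The result is $(N\theta_0/L)^{1/2}(L_0L_1L_2)^{1/2}$, which is the right side of \eqref{caseII}.

For the region $\theta\leq\vartheta\leq2\theta$ we take $\mu_j=N\theta^2$ and $\sM=\operatorname{diag}(N\theta^2,N\theta^2,N\theta)$. Then $|\det\sM|/(\mu_0\mu_1\mu_2)=\theta^{-1}$, and Proposition \ref{LW} applies by \eqref{det} and \eqref{h}. Since $L\leq N\theta^2$, we have $\tau_j=\tilde\sigma_jk_j+O(N\theta^2)$ on the supports. Interacting points therefore satisfy
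\[
k_0+k_1+k_2=0,\qquad\tilde\sigma_0k_0+\tilde\sigma_1k_1+\tilde\sigma_2k_2=O(N\theta^2).
\]
As the $\tilde\sigma_j$ are distinct, each $k_j$ determines the other two up to $O(N\theta^2)$. So every cell belongs to $O(1)$ interacting triples, and this region contributes $O(\theta^{-1/2}(L_0L_1L_2)^{1/2})$. Summing over $\theta=\theta_0,2\theta_0,4\theta_0,\dots$ proves \eqref{caseII}.
\end{proof}

To include high modulations, set
\[
\nu(L'):=(L')^{-1/24}+(N_0/L')^{1/2}\chi_{\{L'>\kappa N_0\}},\qquad
\Pi_m:=\nu(L_m)L_m^{1/2}\prod_{j\neq m}L_j^{11/24}.
\]
Note that $\sum_{L'}\nu(L')\lesssim1$ and $\Pi_m\geq(L_0L_1L_2)^{11/24}\geq L^{-1/8}(L_0L_1L_2)^{1/2}$.

\begin{lem}\label{all}
For all $N_j$ and $L_j$,
\begin{align}
\Lambda&\lesssim\Gamma\,(\Pi_0+\Pi_1+\Pi_2),\label{T1}\\
\Lambda&\lesssim N^{3/8}N_0^{-1/8}\,\Pi_0.\label{T2}
\end{align}
\end{lem}
\begin{proof}
If $L\leq\kappa N_0$, both estimates follow from Proposition \ref{low}. Suppose that $L=L_m>\kappa N_0$, and let $i,j$ be the other indices. Then $\Pi_m\geq N_0^{1/2}(L_iL_j)^{11/24}$. We estimate $g_i*g_j$ by \eqref{B1} if $m=0$, and by \eqref{B2} with $\gamma=1/8$ otherwise. Since $K\sim N_0\min(N_1,N_2)/N$, we get
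\[
\Lambda\lesssim K^{1/2}\min(N_1,N_2)^{1/4}(L_iL_j)^{3/8}\lesssim N^{-1/2}\min(N_1,N_2)^{3/4}\,\Pi_m\leq\Gamma\,\Pi_m.
\]
This proves \eqref{T1}, and also \eqref{T2} if $m=0$. If $m\neq0$, then \eqref{B2} with $\gamma=0$ gives
$\Lambda\lesssim(N_0/L)^{1/2}(L_0L_1L_2)^{1/2}\lesssim N_0^{1/8}\Pi_0$, which implies \eqref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put one factor $\psi_T$ on each input, decompose the inputs and the output in modulation, and apply \eqref{T1} by duality. The output carries the weight $(\text{modulation})^{-1/2}$. Consider the term $\Pi_m$. If $m$ is the index of the output, the output modulation is summed by means of $\nu$, and both inputs appear in the norm with $b=11/24$. Otherwise the output modulation is summed because $11/24<1/2$; one input appears with $b=1/2$ and the other with $b=11/24$. In both cases \eqref{cut1} finishes the proof.
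\end{proof}

In the following variant, $u$ may lie near either cone.

\begin{prop}\label{variant}
Let $n=P_{N'}n$ and $u=P_{N''}u$. Let $N$ and $K$ be the largest and the smallest of $M,N',N''$. Then
\[
\|P_M(\psi_T^2nu)\|_{1,-1/2}\lesssim T^{1/100}N^{3/8}K^{-1/8}\|n\|_{c,1/2}\|\rho^\beta\ha u\|_2.
\]
\end{prop}
\begin{proof}
Split $u$ into the parts where $\rho=\lambda_1$ and where $\rho=\lambda_c$, and proceed as above with \eqref{T2}. For the first part the index $0$ is given to $n$. For the second part it is given to the output. In neither case does $\psi_Tu$ have the index $0$, so it appears with $b=11/24$. We apply \eqref{cut2} to it and \eqref{cut1} to $\psi_Tn$.
\end{proof}

\section{Proof of Theorem \ref{mth} for $|s-l|<1/2$}
Let $u^{\rm lin}$ and $n^{\rm lin}$ be the free solutions with the given data. On $[-T,T]$, the integral form of \eqref{KGZ} agrees with
\begin{equation}\label{fix}
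u=\psi u^{\rm lin}+B_1(n,u),\qquad n=\psi n^{\rm lin}+B_2(u,u),
\end{equation}
where
\[
B_1(n,u):=-\omega_1^{-1}\cI_1(\psi_T^2nu),\qquad B_2(u,v):=-c^{-2}\omega_c\cI_c(\psi_T^2uv).
\]
When we insert the Sobolev weights in \eqref{key1} and \eqref{key2}, the constant $\Gamma$ becomes
\[
\Theta_1:=N_2^sN_0^{-l}N_1^{-s-1}\Gamma\qquad\text{and}\qquad\Theta_2:=N_0^{l+1}(N_1N_2)^{-s-1}\Gamma,
\]
respectively. With $N$ and $K$ as in Section 3,
\begin{equation}\label{weights}
\Theta_1\sim\begin{cases}K^{-l-3/4}(K/N)^{5/8},&K=N_0,\\ N^{s-l-1/2}K^{-s-1/4},&K=N_1,\\ N^{-l-3/4}(K/N)^{s+3/4},&K=N_2,\end{cases}
\qquad
\Theta_2\sim\begin{cases}N^{l-2s-3/4}(K/N)^{l+7/8},&K=N_0,\\ N^{l-s-1/2}K^{-s-1/4},&K\neq N_0.\end{cases}
\end{equation}

Let $(s,l)\in\cR$ and $|s-l|<1/2$. Then each of these five expressions has a sum over $K\leq N$ which is bounded uniformly in $N$. This is clear for the three that contain $K/N$. For the other two, the sums are $O(N^{-l-3/4})$ and $O(N^{l-2s-3/4})$ if $s<-1/4$, and $O(N^{|s-l|-1/2}\log2N)$ if $s\geq-1/4$. We sum over the two comparable frequencies by duality and the Cauchy-Schwarz inequality. The dyadic series for the products thus converge, and Lemma \ref{duhamel} gives
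\begin{equation}\label{base}
\begin{split}
\|B_1(n,u)\|_{\cX_1^{s+1}}&\lesssim T^{1/24}\|n\|_{X_c^{l,1/2}}\|u\|_{X_1^{s+1,1/2}},\\
\|B_2(u,v)\|_{\cX_c^l}&\lesssim T^{1/24}\|u\|_{X_1^{s+1,1/2}}\|v\|_{X_1^{s+1,1/2}}.
\end{split}
\end{equation}
If $T^{1/24}R$ is small, the contraction principle solves \eqref{fix} in a ball of radius $O(R)$ of $\cX_1^{s+1}\times\cX_c^l\subset\cC^{s+1}\times\cC^l$. The solution is real valued, and it is analytic in the data by the implicit function theorem.

For the uniqueness stated in Remark \ref{rem-uni}, take extensions of two solutions and apply \eqref{base} with $(s,l)=(-3/4+\delta,-3/4)$ and a sufficiently short time. The restriction norm of their difference on the short interval is at most half of itself. We then repeat the argument from the ends of that interval.

Finally, the output frequency is at most a constant times the larger input frequency. Hence, for $m\geq0$, the estimates \eqref{base} remain true with $m$ more derivatives on the left and, on the right, a sum of two terms with $m$ more derivatives on one factor. So higher regularity persists for a time depending only on $m$ and the $\cH^{s,l}$ norm. Finitely many steps cover any interval on which this norm is bounded. \qed

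\section{Proof of Theorem \ref{mth} for $|s-l|\geq1/2$}
The two bounds in \eqref{weights} which used $|s-l|<1/2$ have the same origin. In both, a high frequency wave is multiplied by a low frequency function and then drives the equation with the other speed. The next lemma gains a full derivative for this interaction.

\begin{lem}\label{HL}
There is $\varkappa>0$ with the following property. Let $\{a,a'\}=\{1,c\}$, $f=P_Nf$, $g=P_Kg$ and $K\leq\varkappa^2N$. Then
\[
\|fg\|_{\cN_a^0}\lesssim N^{-1}K^{39/32}\|f\|_{\cW_{a'}^0}\|g\|_{Z^0}.
\]
\end{lem}
\begin{proof}
Normalize both norms on the right to $1$, and note that $39/32=3/4+\beta$. Since $\beta<1/2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{aux}
\|\ha g\|_{L^1}\lesssim K^{3/2-\beta}=K^{33/32},\qquad\|F\|_{\cN_a^0}\lesssim\|\lambda_a^{-\beta}\ha F\|_2.
\end{equation}
Write $f=f'+f''$ and $g=g'+g''$, where $f'$ is the part with $\lambda_{a'}\leq\varkappa N$ and $g'$ is the part with $|\tau|\leq\varkappa N$.

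First, $\|f''g\|_2\lesssim\|f''\|_2\|\ha g\|_{L^1}\lesssim N^{-1}K^{33/32}$.

Second, $\rho\gtrsim N$ on the Fourier support of $g''$, so $\|g''\|_2\lesssim KN^{-1-\beta}$. If $\|\lambda_a^\beta\ha w\|_2=1$, then \eqref{B2} with $\gamma=1/16$ gives $\|P_K(f'w)\|_2\lesssim K^{5/8}$, because $7/16<\beta$. By \eqref{aux} and duality,
\[
\|f'g''\|_{\cN_a^0}\lesssim K^{13/8}N^{-1-\beta}\leq N^{-1}K^{37/32}.
\]

Third, on the Fourier support of $f'g'$ we have $|\xi|\sim N$ and $\lambda_{a'}\lesssim\varkappa N$. For small $\varkappa$ this implies $\lambda_a\sim N$. The second term in the $\cN_a^0$ norm of $f'g'$ is therefore $O(N^{-1}\|\ha f\|_{L^2_\xi L^1_\tau}\|\ha g\|_{L^1})$, which is acceptable. Since $\rho(\zeta+\zeta')\lesssim\lambda_{a'}(\zeta)+\LR{\zeta'}$, the first term is bounded by a constant times
\[
N^{-1}\|\lambda_{a'}^\beta\ha f\|_2\|\ha g\|_{L^1}+N^{-1}\bigl\||\ha f|*(\LR{\zeta}^\beta|\ha g|)\bigr\|_2.
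\]
We split $g$ according to whether $\rho=\lambda_1$ or $\rho=\lambda_c$, and use \eqref{B1} and $\beta>3/8$. The last norm is then $O(K^{3/4}\|\LR{\zeta}^\beta\rho^\beta\ha g\|_2)=O(K^{3/4+\beta})$.
\end{proof}

We shall use the Sobolev product law $H^{r_1}\cdot H^{r_2}\subset H^r$ in $\R^2$, valid for $r\leq\min(r_1,r_2)$, $r<r_1+r_2-1$ and $r_1+r_2>0$. Note also that multiplication by $\psi_T^2$ is bounded on $\cW_a^r$, with a norm depending on $T$. Let $(s,l)\in\cR$.

\smallskip
(I) \emph{The case $l\geq s+1/2$.} Here $s\geq-1/4$. Put $l_0=s+7/16>0$, and let $(u,n)$ be the solution of \eqref{fix} given by Section 4 for the pair $(s,l_0)$. By the product law, $nu\in L^\infty_tH^s$. Hence $u\in\cX_1^{s+1}\cap\cW_1^{s+1}$ by Lemma \ref{duhamel}, with analytic dependence on the data.

We claim that $(u,v)\mapsto\psi_T^2uv$ is bounded from this space to $\cN_c^{l+1}$. Comparable input frequencies are handled by \eqref{key2} and the first formula for $\Theta_2$ in \eqref{weights}. For the other interactions, Lemma \ref{HL} reduces the claim to
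\[
\sup_N\,N^{l-s-1}\sum_{K\leq N}K^{7/32-s}<\infty.
\]
If $s\geq1/4$, this follows from $l\leq s+1$. If $s<1/4$, the sum is $O(N^{1/4-s})$, and it follows from $l\leq2s+3/4$. By Lemma \ref{duhamel}, $n$ belongs to $\cC^l$ and is an analytic function of the data with values in this space.

\smallskip
(II) \emph{The case $s\geq l+1/2$.} Put $s_0=l+7/16$, and let $(u,n)$ be the solution of \eqref{fix} for the pair $(s_0,l)$. Since $l<2s_0$, the product law gives $u^2\in L^\infty_tH^{l+1}$. Hence $n\in\cW_c^l$, with analytic dependence on the data and with a bound in terms of $R$ and $T$.

We regard the first equation of \eqref{fix} as a linear equation for $u$, and first study it at the top regularity $s=l+1$. Write $\|w\|_\sharp=\|w\|_{Z^{l+2}}+\|w\|_{\cC^{l+2}}$, and decompose $nw$ into the terms $P_M(P_{N'}n\,P_{N''}w)$. If $N''>\varkappa^2N'$, then $N''$ is comparable to the largest frequency $N$, and we use Proposition \ref{variant}. The resulting weight $M^{l+1}(N')^{-l}N^{-l-2}N^{3/8}K^{-1/8}$ is comparable to
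\[
K^{-l-3/4}(K/N)^{5/8}\quad\text{if }K\sim N',\qquad N^{-l-3/4}(K/N)^{l+7/8}\quad\text{if }K\sim M.
\]
Both are summable as in Section 4. If $N''\leq\varkappa^2N'$, we use Lemma \ref{HL}. With Lemma \ref{duhamel} we obtain
\begin{equation}\label{top}
\|B_1(n,w)\|_\sharp\leq CT^{1/100}\|n\|_{X_c^{l,1/2}}\|w\|_\sharp+C_T\|n\|_{\cW_c^l}\sum_KK^{39/32}\|P_Kw\|_{Z^0}.
\end{equation}
Since $l+2\geq5/4$, for every $K_0$ the last sum is at most $CK_0^{-1/32}\|w\|_\sharp+C_{K_0}\|w\|_{\cX_1^{s_0+1}}$.

The bound $\|n\|_{X_c^{l,1/2}}\lesssim R$ is uniform in $T$. We choose $T$ with $T^{1/100}R$ small, and then $K_0$ large. Then \eqref{base} and \eqref{top} give, for some $C_*=C_*(R,T)$,
\[
\|B_1(n,w)\|_{\cX_1^{s_0+1}}\leq\tfrac14\|w\|_{\cX_1^{s_0+1}},\qquad
\|B_1(n,w)\|_\sharp\leq\tfrac14\|w\|_\sharp+C_*\|w\|_{\cX_1^{s_0+1}}.
\]
So $B_1(n,\cdot)$ is a contraction both for $\|\cdot\|_{\cX_1^{s_0+1}}$ and for $\|\cdot\|_{\cX_1^{s_0+1}}+(4C_*)^{-1}\|\cdot\|_\sharp$. The linear operator
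\[
S_n(u_0,u_1):=(\mathrm{Id}-B_1(n,\cdot))^{-1}(\psi u^{\rm lin})
\]
is therefore bounded from $H^{r+1}\times H^r$ to $\cC^{r+1}$ for $r=s_0$ and for $r=l+1$. In both operator norms it is analytic in $n\in\cW_c^l$. By interpolation at each fixed time, the same holds for $r=s\in[s_0,l+1]$; continuity in time follows by density. Since $u=S_n(u_0,u_1)$, the proof of Theorem \ref{mth} is complete. \qed

\section{Negative results}
In this section $B_1$ and $B_2$ are defined with $T=1$, and a hat denotes the Fourier transform in space only.

\subsection{The case $s\leq-3/4$}
Fix an integer $m\geq|s|+3$. Choose a real $\varphi\in C_c^\infty(\R)$ whose moments of order less than $m$ vanish and with $\int\varphi^3\neq0$. For instance, take a very narrow positive bump of integral one, and cancel its moments by a bounded combination of fixed bumps supported elsewhere. Let $V_0(y)=\varphi(y_1)\varphi(y_2)$, so that $p^{-m}\ha V_0(p,q)$ is a Schwartz function. For large $N$, let $v_N$ be the free Klein-Gordon wave with
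\[
v_N(0,x)=N^{1/2}V_0(Nx_1,N^{1/2}x_2),\qquad\partial_tv_N(0)=-\partial_{x_1}v_N(0).
\]
Then
\begin{equation}\label{data}
\|P_Mv_N(0)\|_2+M^{-1}\|P_M\partial_tv_N(0)\|_2\lesssim N^{-1/4}\min(M/N,N/M)^m.
\end{equation}
In particular these data have norm $O(N^{s+3/4})$ in $H^{s+1}\times H^s$. Put
\[
\cT(u,u',u''):=B_1(B_2(u,u'),u''),\qquad w_N:=\cT(\psi v_N,\psi v_N,\psi v_N).
\]
We first show that the cubic iterate $w_N$ is bounded below in $H^{1/4}\times H^{-3/4}$ on about $\log N$ dyadic shells.

\begin{lem}\label{cubic}
There is $t_*\in(0,1]$ such that for each $t\in(0,t_*]$, all sufficiently large $N$ and all $M\leq N^{1/4}$,
\[
\|P_M(\partial_t-i\omega_1)w_N(t)\|_2\gtrsim tM^{3/4}.
\]
\end{lem}
\begin{proof}
We work on $0\leq t\leq1$, where $\psi=1$. Let $n_N=B_2(\psi v_N,\psi v_N)$, and write
\[
v_N(t,x)=N^{1/2}V_N(t,y),\qquad n_N(t,x)=NW_N(t,y),\qquad y=(N(x_1-t),N^{1/2}x_2).
\]
Let $z=(p,q)$ be dual to $y$. It corresponds to $\xi_z:=(Np,N^{1/2}q)$. We have
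\[
\ha V_N(t,z)=\frac12\sum_\pm\Bigl(1\pm\frac{Np}{\LR{\xi_z}}\Bigr)e^{it(Np\mp\LR{\xi_z})}\ha V_0(z).
\]
Hence $|\ha V_N|\leq|\ha V_0|$ and $|\partial_t\ha V_N|\leq\LR{q}^2|p|^{-1}|\ha V_0|$. Moreover
\[
\ha V_N\to\ha V:=e^{-itq^2/(2p)}\ha V_0
\]
uniformly in $t$ and locally uniformly in $\{p\neq0\}$. It follows that $\ha{V_N^2}\to\ha{V^2}$ pointwise, and that $|\ha{V_N^2}|+|\partial_t\ha{V_N^2}|\lesssim\LR{z}^{-10}$.

The function $W_N$ has zero Cauchy data and solves
\begin{equation}\label{ode}
\bigl((\partial_t-iNp)^2+c^2|\xi_z|^2\bigr)\ha W_N=-|\xi_z|^2\ha{V_N^2}.
\end{equation}
In the Duhamel formula the phases are $Np\pm c|\xi_z|$. Estimating directly, or after one integration by parts in time, we find
\begin{equation}\label{Wbound}
|\ha W_N(t,z)|\lesssim\frac{|\xi_z|}{\LR{N|p|-c|\xi_z|}}\LR{z}^{-10}.
\end{equation}
Let $\Sigma_N$ be the set where $|N|p|-c|\xi_z||\leq\frac12|1-c||\xi_z|$. Outside $\Sigma_N$ we have $|\ha W_N|\lesssim\LR{z}^{-10}$. If $c>1$, then $\Sigma_N=\{0\}$. If $c<1$, then $|\xi_z|\lesssim N^{1/2}|q|$ on $\Sigma_N$, and $N|p|-c|\xi_z|$ has derivative at least $(1-c)N$ with respect to $|p|$. So \eqref{Wbound} gives
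\begin{equation}\label{bad}
\sup_t\int_{\Sigma_N}|\ha W_N|\,dz\lesssim N^{-1/2}\log N.
\end{equation}
Fix $z$ with $p\neq0$. For large $N$ it lies outside $\Sigma_N$, so $\ha W_N(\cdot,z)$ is bounded in $L^\infty(0,1)$. Divide \eqref{ode} by $N^2$ and pass to the limit in distributions. This identifies every weak limit, and shows that
\begin{equation}\label{weak}
\ha W_N(\cdot,z)\to(1-c^2)^{-1}\ha{V^2}(\cdot,z)\quad\text{weakly-$*$ in }L^\infty(0,1).
\end{equation}

For $\xi=(k,\eta)$ put $\alpha(\xi)=\LR{\xi}-k$ and $z_N(\xi)=(k/N,\eta/N^{1/2})$. By the Duhamel formula and a change of variables, the Fourier transform of $(\partial_t-i\omega_1)w_N(t)$ is $-e^{-it\LR{\xi}}J_N(\xi)$, where
\[
J_N(\xi)=(2\pi)^{-2}\int_{\R^2}\int_0^te^{it'\alpha(\xi)}\,\ha W_N(t',z)\,\ha V_N(t',z_N(\xi)-z)\,dt'dz.
\]
Let $E=\{\xi\mid0\leq\alpha(\xi)\leq2\}$ and $G(t)=(1-c^2)^{-1}\int V(t,y)^3\,dy$. We claim that
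\begin{equation}\label{limit}
\sup_{\xi\in E,\ |\xi|\leq2N^{1/4}}\Bigl|J_N(\xi)-\int_0^te^{it'\alpha(\xi)}G(t')\,dt'\Bigr|\to0.
\end{equation}
It suffices to check this along sequences $\xi^N$ for which $\alpha(\xi^N)$ converges. Note that $z_N(\xi^N)\to0$. For fixed $z$ with $p\neq0$, the factors other than $\ha W_N$ converge uniformly in $t'$, so the time integral converges by \eqref{weak}. Now \eqref{limit} follows from \eqref{bad} and dominated convergence outside $\Sigma_N$.

The function $G$ is continuous and $G(0)\neq0$. So if $t_*$ is small and $N$ is large, then $|J_N|\geq t|G(0)|/2$ on the set in \eqref{limit}. Finally, $E$ contains $\{k\geq0,\ \eta^2\leq3+4k\}$. Hence it meets the shell $\{M\leq\LR{\xi}<2M\}$ in a set of measure $\gtrsim M^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg} \textnormal{(i)}]
We control the full solution by summing the frequencies in $\ell^3$. This costs only $(\log N)^{1/3}$, whereas the growth in $\ell^2$ is $(\log N)^{1/2}$. Write $[u]_M=\|P_Mu\|_{\cX_1^{1/4}}$ and $[n]'_M=\|P_Mn\|_{\cX_c^{-3/4}}$, and set
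\[
\|u\|_Y:=\bigl\|\LR{M/N}^{1/4}[u]_M\bigr\|_{\ell^3_M},\qquad\|n\|_{Y'}:=\bigl\|[n]'_M\bigr\|_{\ell^{3/2}_M}.
\]
Let $d(M,M')=\min(M/M',M'/M)$. At $s=l=-3/4$, the formulas \eqref{weights} give
\[
\Theta_1\lesssim d(N_0,N_1)^{1/2},\qquad\Theta_2\lesssim d(N_0,N_1)^{1/16}d(N_0,N_2)^{1/16}.
\]
By Theorem \ref{key}, Lemma \ref{duhamel} and the inequalities of Young and H\"older, $\|B_2(u,u')\|_{Y'}\lesssim\|u\|_Y\|u'\|_Y$. Also
\[
[B_1(n,u)]_M\lesssim\sum_{\max(N_0,N_1)\gtrsim M}d(N_0,N_1)^{1/2}[n]'_{N_0}[u]_{N_1}.
\]
The sum of $\LR{M/N}^{1/4}$ over $N<M\lesssim\max(N_0,N_1)$ is $O(d(N_0,N_1)^{-1/4}\LR{N_1/N}^{1/4})$. Therefore
\[
\sup_M\,[B_1(n,u)]_M+\sum_{M>N}\LR{M/N}^{1/4}[B_1(n,u)]_M\lesssim\|n\|_{Y'}\|u\|_Y.
\]
There are $O(\log N)$ frequencies $M\leq N$, so we conclude that
\begin{equation}\label{tri}
\sup_M\,[\cT(u,u',u'')]_M+(\log N)^{-1/3}\|\cT(u,u',u'')\|_Y\lesssim\|u\|_Y\|u'\|_Y\|u''\|_Y.
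\end{equation}

Take $\e=(\log N)^{-1/5}$, so that $\e^2(\log N)^{1/3}\to0$. By \eqref{data}, $\|\psi v_N\|_Y\lesssim1$. For large $N$, the contraction principle gives a solution of $u=\e\psi v_N+\cT(u,u,u)$ with
\[
\|u\|_Y\lesssim\e,\qquad\|u-\e\psi v_N\|_Y\lesssim\e^3(\log N)^{1/3}=o(\e).
\]
With $n=B_2(u,u)$, the pair $(u,n)$ solves \eqref{KGZ} on $[0,1]$, with data $\e(v_N(0),\partial_tv_N(0),0,0)$. It belongs to $\cX_1^{3/8}\times\cX_c^{-3/4}$. By the uniqueness and the persistence of regularity in Section 4, it is an $H^\infty$ solution on $[0,1]$.

By \eqref{tri}, $\sup_M[u-\e\psi v_N-\e^3w_N]_M=o(\e^3)$. For $M\leq N^{1/4}$ we also have $[\e\psi v_N]_M\lesssim N^{-3/4}=o(\e^3)$. Fix $0<t<\min(\delta,t_*)$. For large $N$, Lemma \ref{cubic} yields
\[
\|(u,\partial_tu)(t)\|_{H^{s+1}\times H^s}\gtrsim t\e^3\Bigl(\sum_{M\leq N^{1/4}}M^{2s+3/2}\Bigr)^{1/2}\gtrsim t(\log N)^{1/10}\,\e N^{s+3/4},
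\]
where we used $s\leq-3/4$. The norm $d_N$ of the data is $O(\e N^{s+3/4})$. We may therefore fix $N$ such that $d_N<\delta/4$ and the norm at time $t$ exceeds $8\delta^{-2}d_N$.

It remains to superpose copies of this solution, a familiar use of the finite speed of propagation (see \cite[Section 4]{Tz}). The function $u$ solves a linear Klein-Gordon equation with a smooth potential and compactly supported data. So $u$, and then $n$, have compact support in $[0,1]\times\R^2$. Choose an integer $J$ with $\delta/4\leq J^{1/2}d_N\leq\delta/2$. A sum of $J$ widely separated translates of $(u,n)$ is again a solution. As the separations tend to infinity, its Sobolev norms at the times $0$ and $t$ tend to $J^{1/2}$ times those of $(u,n)$, by the Riemann-Lebesgue lemma. This proves (i).
\end{proof}

\subsection{The case $s>-3/4$}
\begin{proof}[Proof of Theorem \ref{neg} \textnormal{(ii)}]
By (i) we may assume $s>-3/4$. Then $(s,l)\in\cR$ exactly when $l_-\leq l\leq l_+$, where
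\[
l_-=\max(-3/4,\,s-1),\qquad l_+=\min(2s+3/4,\,s+1).
\]
As in Holmer \cite{Ho}, we bound the quadratic iterate from below, and control the remainder by well-posedness at a boundary point.

Let $D$ be a rectangle centered at the origin, and let $D_1,D_2$ be translates of it. Take two free half waves whose Fourier transforms at $t=0$ are $|D|^{-1/2}\chi_{D_j}$, and let $F$ be their product. The Fourier transform of $\int_0^te^{-it'\omega_a}F\,dt'$ is
\[
(2\pi)^{-2}|D|^{-1}\int_{D_1\cap(\xi-D_2)}\int_0^te^{it'\Omega}\,dt'd\xi_1,
\]
where $\Omega$ is the sum of the two time frequencies minus $\omega_a(\xi)$. If $t|\Omega|\leq1$ on $D_1\times D_2$, its real part is $\gtrsim t$ on a translate of $D$. Its $L^2$ norm is then $\gtrsim t|D|^{1/2}$. We use two configurations.

(a) Let $D=[-1,1]\times[-N^{1/2},N^{1/2}]$. In the $(\tau,k)$ plane,
\[
(1+c)N(1,1)+(1-c)N(-1,1)=2N(c,1).
\]
The two points on the left lie on the light cone, and the point on the right lies on the sound cone. For $B_2$ we place the inputs at the two points on the left. For $B_1$ we place $n$ at $2N(c,1)$ and $u$ at $-(1-c)N(-1,1)$. On the corresponding rectangles $\omega_a(\xi)=a|k|+O(1)$, so $\Omega=O(1)$. With $t$ a small multiple of $T$, the norm above is $\gtrsim TN^{1/4}$.

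(b) Let $D=[-1,1]^2$, $D_1=(N,0)+D$ and $D_2=D$. For $B_1$, the wave on $D_1$ is $n$. Then $\Omega=O(N)$. With $t$ a small multiple of $N^{-1}$, the norm above is $\gtrsim N^{-1}$.

In all cases the output has frequency $\sim N$. Normalize the inputs in $\cH^{s,l'}$, and measure the output and its time derivative in $C([0,T];\cH^{s,l'})$. The configurations (a) and (b) give, respectively, the lower bounds
\[
TN^{-l'-3/4}\ \text{ and }\ N^{s-l'-1}\quad\text{for }B_1,\qquad
TN^{l'-2s-3/4}\ \text{ and }\ N^{l'-s-1}\quad\text{for }B_2.
\]
So one configuration gives a bound $\gtrsim T$ for $B_1$ at $l'=l_-$, and one gives such a bound for $B_2$ at $l'=l_+$. By taking real or imaginary parts we may assume that the inputs are real. By polarization we may assume that the two inputs of $B_2$ coincide, the lower bound holding for the part of the output at frequency $\sim N$. Call the resulting data $(\mathbf u_N,\mathbf n_N)$ for $B_1$ and $(\mathbf u_N,0)$ for $B_2$. They belong to $H^\infty$.

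Multiply these data by a small $\e>0$. By Theorem \ref{mth} at $(s,l_\mp)$, the solution exists on $[0,1]$. It equals $\e$ times the free solution, plus $\e^2$ times the quadratic iterate, plus $O(\e^3)$ in $C([0,1];\cH^{s,l_\mp})$, uniformly in $N$. Fix $\e\ll\min(T,\delta)$.

Suppose that $l<l_-$. Since $\mathbf n_N$ has frequency $\sim N$, the data $\e(\mathbf u_N,\mathbf n_N)$ and $\e(\mathbf u_N,0)$ differ by $O(N^{l-l_-})\to0$ in $\cH^{s,l}$. The pairs $(u,\partial_tu)$ of the two solutions stay at a distance $\gtrsim T\e^2$ in $C([0,T];H^{s+1}\times H^s)$. So the map is not uniformly continuous.

Suppose that $l>l_+$. Projecting to frequencies $\sim N$, we see that the solution with data $\e(\mathbf u_N,0)$ has norm $\gtrsim T\e^2N^{l-l_+}\to\infty$ in $C([0,T];\cH^{s,l})$. The segments joining these data to the origin have bounded length and lie in the domain of the map. A uniformly continuous map would be bounded on their union. This completes the proof.
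\end{proof}

\begin{thebibliography}{99}
\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer and D. Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity \textbf{22} (2009), 1063--1089.
\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. \textbf{26} (2010), 707--728.
\bibitem{BT} I. Bejenaru and T. Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. \textbf{233} (2006), 228--259.
\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, \emph{A non-linear generalisation of the Loomis-Whitney inequality and applications}, Math. Res. Lett. \textbf{12} (2005), 443--457.
\bibitem{CHN} T. Candy, S. Herr and K. Nakanishi, \emph{The Zakharov system in dimension $d\geq4$}, J. Eur. Math. Soc. \textbf{25} (2023).
\bibitem{CW} Z. Chen and S. Wu, \emph{Local well-posedness for the Zakharov system in dimension $d=2,3$}, arXiv:2103.15347.
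\bibitem{FO} J. Forlano and M. Okamoto, \emph{A remark on norm inflation for nonlinear wave equations}, arXiv:1909.03556.
\bibitem{Ho} J. Holmer, \emph{Local ill-posedness of the 1D Zakharov system}, arXiv:math/0602153.
\bibitem{Ka} I. Kato, \emph{Well-posedness for the Cauchy problem of the Klein-Gordon-Zakharov system in four and more spatial dimensions}, arXiv:1512.01510.
\bibitem{KK} I. Kato and S. Kinoshita, \emph{Well-posedness for the Cauchy problem of the Klein-Gordon-Zakharov system in five and more dimensions}, arXiv:1612.04240.
\bibitem{K} S. Kinoshita, \emph{Well-posedness for the Cauchy problem of the Klein-Gordon-Zakharov system in 2D}, Discrete Contin. Dyn. Syst. \textbf{38} (2018); arXiv:1612.04241.
\bibitem{Kis} N. Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, arXiv:1806.10066.
\bibitem{LS} H. Lindblad and C. D. Sogge, \emph{On existence and scattering with minimal regularity for semilinear wave equations}, J. Funct. Anal. \textbf{130} (1995), 357--426.
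\bibitem{OTT} T. Ozawa, K. Tsutaya and Y. Tsutsumi, \emph{Well-posedness in energy space for the Cauchy problem of the Klein-Gordon-Zakharov equations with different propagation speeds in three space dimensions}, Math. Ann. \textbf{313} (1999), 127--140.
\bibitem{Pe} H. Pecher, \emph{Local well-posedness for the Klein-Gordon-Zakharov system in 3D}, arXiv:2005.04653.
\bibitem{Sa} A. Sanwal, \emph{Local well-posedness for the Zakharov system in dimension $d\leq3$}, arXiv:2103.09259.
\bibitem{Se} S. Selberg, \emph{Bilinear Fourier restriction estimates related to the 2D wave equation}, Adv. Differential Equations \textbf{16} (2011); arXiv:1003.5978.
\bibitem{Tao} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.
\bibitem{Tz} N. Tzvetkov, \emph{Ill-posedness issues for nonlinear dispersive equations}, arXiv:math/0411455.
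\end{thebibliography}

\end{document}
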